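\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Using invalid instrumental variables and negative controls\\ to estimate causal hazard ratios at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Instrumental variable and negative control methods remove unmeasured confounding from contrasts of means. For the hazard ratio in a Cox model that conditions on the confounder, they have relied on a rare outcome approximation or on parametric assumptions. In this paper, we show that neither is needed. We leave the baseline hazard unspecified and require only an exponential moment of the unmeasured frailty. The hazard ratio can then be estimated at the rate $(\log n)/\sqrt n$, either from a valid instrument or from an invalid instrument and a reference population. The estimator is multiply robust, and comes with a confidence set that is valid however weak the instrument may be. We prove that no estimator converges faster, even in a randomised trial. As a special case, we obtain a doubly robust estimator of the conditional hazard ratio in the partially linear Cox model, and show that the logarithm is the exact price of this robustness.
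\end{abstract}

\section{Introduction}

Observational studies of failure times are usually summarised by a hazard ratio, and the ratio one would like to report is adjusted for all confounders, measured or not. An instrumental variable offers a route to such effects if it predicts the exposure, has no direct effect on the outcome, and is not itself confounded. \citet{dukes2022}, building on \citet{richardson2021}, showed that the last two conditions can be dropped when the association between instrument and outcome can be learnt in an unexposed \textit{reference population}. They also constructed estimators that are consistent under any one of four sets of working models. Their theory concerns differences in means. The outcome in their application is age at death, however, and failure times are typical of the studies in which reference populations arise.

The hazard scale presents a well-known obstacle. Frail individuals fail first, and they are depleted at a speed that depends on their exposure. Any balance created by the design is therefore lost among the survivors, even under randomisation \citep{gail1984}. \citet{tchetgen2015} obtain exact instrumental variable results for additive hazards, and reach the Cox model by assuming that the outcome is rare. \citet{martinussen2019} and \citet{wang2023} target hazard ratios that do not condition on the confounder. \citet{martinez2019} use a parametric frailty, and \citet{bijwaard2005} a parametric baseline hazard. Depletion also obstructs robust estimation when all confounders are measured. There are doubly robust estimators of hazard differences \citep{dukes2019}, but we know of none for the conditional hazard ratio. For the logistic model, none exists with respect to the outcome regression and the propensity score \citep{robins2001}; see \citet{ying2024} and \citet{jin2025} for recent accounts of when double robustness fails.

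Identification is better understood than estimation. A frailty with finite mean suffices when covariates are exogenous \citep{elbers1982}, and \citet{abbring2005} observed that a valid instrument identifies a proportional effect from the hazards at time zero. Identification at a single time point suggests slow convergence, and the available theory points the same way. The information bound can be zero \citep{hahn1994}. \citet{ishwaran1996} found rates polynomially slower than $n^{-1/2}$ for a Weibull baseline under moment conditions on the frailty. With an unknown baseline and exogenous covariates, the estimator of \citet{horowitz1999} approaches the rate $n^{-2/5}$. \citet{ridder2003} recover positive information by restricting the baseline hazard near zero.

We determine the minimax rate, and find that it is nearly parametric. If the frailty has an exponential moment, the rate is $(\log n)/\sqrt n$. This holds for an invalid instrument with a reference population, for a valid instrument, and for a randomised trial, with no smoothness assumption on the baseline hazard. The reason is that depletion is \textit{analytic on the right clock}. When time is measured by the marginal cumulative hazard, the mean of any bounded baseline characteristic among those who fail is an analytic function of time. It can be extrapolated back to time zero, before any depletion has taken place, at only a logarithmic cost.

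In this paper, we first state the model and the identifying restrictions. We then construct weights on the observed failures that convert the Cox model into a log-linear mean model. Estimating functions for means, including the quadruply robust ones of \citet{dukes2022}, then apply to hazards. Finally we prove the matching lower bound. Several ingredients are borrowed. Logarithmic losses are familiar in the estimation of analytic densities \citep{golubev1996}, and our weights are a form of kernel smoothing of Nelson--Aalen increments \citep{ramlau1983}. The lower bound combines the power transformation of the baseline hazard used by \citet{ridder1990}, \citet{hahn1994} and \citet{ishwaran1996} with polynomial approximation in the spirit of \citet{wu2016}.

\section{Identification}

\subsection{A structural Cox model with a reference population}

Let $A\in[-1,1]$ be a baseline exposure, $Z$ a possibly invalid instrument, and $C$ a vector of covariates. Let $S=1$ in the population of interest and $S=0$ in a reference population, where $A=0$. Write $X=(A,Z,S,C)$. The failure time is $T$, its potential value under exposure $a$ is $T^a$, and the censoring time is $D$. We observe $n$ i.i.d.\ copies of $\{X,\min(T,D),1(T\le D)\}$. The confounder $U$ is not observed. Throughout, $M\ge2$ and $h>0$ are fixed, and $\lesssim$ denotes an inequality up to a constant that depends only on them.

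\begin{assumption}[Structural proportional hazards]\label{as:ph}
$T=T^A$, and
\[
\Pr(T^a>t\mid X,U)=\exp\{-\Lambda(t)\,e^{\psi^\dagger a}\,V\}.
\]
Here $|\psi^\dagger|\le M$, $\Lambda$ is continuous and nondecreasing with $\Lambda(0)=0$, and $V$ is a positive function of $(U,Z,S,C)$ with finite mean.
\end{assumption}

The target is the log hazard ratio $\psi^\dagger$. The frailty $V$ absorbs the confounder, the covariates and any direct effect of the instrument, and its dependence on $A$ is unrestricted. We write
\[
\rho=e^{\psi^\dagger A}V,\qquad H(t)=-\log\Pr(T>t),\qquad \mu(Z,S,C)=E(V\mid Z,S,C)/E(V).
\]
A constant can be moved between $\Lambda$ and $V$, so we take $E(\rho)=1$.

\begin{assumption}[Restriction from the design]\label{as:design}
One of the following holds.
\begin{enumerate}
\item[(a)] $\mu=d(Z,C)+b_1(C)S+b_0(C)$ for some functions $d,b_1,b_0$.
\item[(b)] $\log\mu=d(Z,C)+b_1(C)S+b_0(C)$ for some functions $d,b_1,b_0$.
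\item[(c)] Everyone has $S=1$, and $\mu$ depends only on $C$.
\end{enumerate}
\end{assumption}

Case (a) is the partial population exchangeability of \citet{dukes2022}, with the untreated outcome replaced by the untreated hazard multiplier. Case (b) is its multiplicative version. It holds, for example, if $\log V=\gamma(Z,C)+\beta(S,C)+U$ and $U$ is independent of $Z$ given $(S,C)$. In both cases the instrument may affect the outcome directly and may be confounded. Case (c) covers a valid instrument. With $Z=A$ it also covers studies without unmeasured confounding.

\begin{assumption}[Censoring and follow-up]\label{as:cens}
$D$ is independent of $(T,X)$. There is a time $\tau$ with $H(\tau)\ge2h$, $\Lambda(\tau)\le M$ and $\Pr(D\ge\tau)\ge1/M$.
\end{assumption}

\begin{remark}
Suppose that $D$ is independent of $T$ only given $X$, with a known hazard that is bounded by a function of time alone. Adding artificial censoring with the complementary hazard restores the independence in Assumption \ref{as:cens}.
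\end{remark}

\subsection{Point identification}

For a bounded function $\xi$ of $X$, define
\[
\theta(\xi)=E\{\xi(X)\rho\}.
\]
Let $f$ be the conditional density of $(Z,S)$ given $C$. In cases (a) and (b), let $\Omega(f)$ be the set of functions $\phi(Z,S,C)$ with $|\phi|\le1$ that have mean zero under $f$ both given $(Z,C)$ and given $(S,C)$. For binary $Z$ and $f$ bounded away from zero, one such function is a multiple of $(-1)^{Z+S}/f(Z,S\mid C)$. In case (c) we require only mean zero given $C$, as for $Z-E(Z\mid C)$ with binary $Z$.

\begin{proposition}\label{pr:id}
Under Assumptions \ref{as:ph} and \ref{as:cens}, $\theta(\xi)$ is identified as the limit of $E\{\xi(X)\mid T\le t\}$ as $H(t)\downarrow0$. If Assumption \ref{as:design}(a) or (c) also holds, then $\theta(\phi e^{-\psi^\dagger A})=0$ for every $\phi\in\Omega(f)$. In particular, if $A\in\{0,1\}$ and $\theta(\phi A)\ne0$, then
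\[
e^{\psi^\dagger}=-\theta(\phi A)\big/\theta\{\phi(1-A)\}.
\]
\end{proposition}

A proof is given in \ref{ap:id} of the appendix; case (b) is treated in Section \ref{sec:mr}. The proposition combines the argument of \citet{abbring2005} with the multiplicative moment conditions of \citet{robins1994} and \citet{mullahy1997}. The difficulty is that the moment condition holds only at time zero. Among failures at time $t$, the mean of $\phi e^{-\psi^\dagger A}$ is proportional to $E\{\phi Ve^{-\rho\Lambda(t)}\}$, which is not zero in general.

\section{Estimation and inference}

\subsection{Reduction to a mean model}

Our only restriction on the shape of the frailty distribution is the following.

\begin{assumption}[Tails]\label{as:tail}
$E\exp(\rho/M)\le2$.
\end{assumption}

For suitable $M$, this allows bounded, gamma and inverse Gaussian frailties. Let $P_j$ be the Legendre polynomial of degree $j$. For an integer $k\ge1$, put
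\[
K(x)=\frac1h\sum_{j=0}^{k-1}(2j+1)P_j(1-2x/h)\quad\text{for }0\le x\le h,
\]
and $K(x)=0$ otherwise. Let $R(t)$ be the number at risk at time $t$, and let $\hat H(t)$ be the pooled Nelson--Aalen estimator, which jumps by $1/R(T_i)$ at each observed failure $T_i$. Give censored individuals the weight $w_i=0$, and define for the others
\begin{equation}\label{eq:w}
w_i=\int_{\hat H(T_i-)}^{\hat H(T_i)}K(x)\,dx .
\end{equation}
These weights depend only on the order of the failures and censorings. Put
\[
\hat\theta(\xi)=\sum_{i=1}^nw_i\,\xi(X_i),\qquad
\hat s^2(\xi)=\sum_{i=1}^nw_i^2\{\xi(X_i)-\hat\theta(\xi)\}^2 .
\]
All limits below hold uniformly, that is, along any sequence of laws and functions that satisfy the stated conditions with the same constants.

\begin{theorem}\label{th:red}
Suppose that Assumptions \ref{as:ph}, \ref{as:cens} and \ref{as:tail} hold. There is a constant $c_0=c_0(M,h)$ such that, for $k\ge c_0\log n$ and every $\xi$ with $|\xi|\le1$:
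\begin{enumerate}
\item[(i)] $E\{\hat\theta(\xi)-\theta(\xi)\}^2\lesssim k^2/n$.
\item[(ii)] If $k=o(\sqrt n)$ and $\theta(\xi^2)-\theta(\xi)^2$ is bounded away from zero, then $\{\hat\theta(\xi)-\theta(\xi)\}/\hat s(\xi)$ converges in distribution to $N(0,1)$.
\end{enumerate}
If Assumption \ref{as:tail} is weakened to a bound on $E(\rho^m)$ for each $m$, both conclusions hold with $k=\lceil n^\epsilon\rceil$ for any fixed $\epsilon\in(0,1/2)$. The constants then also depend on $\epsilon$ and on these bounds.
\end{theorem}

A proof is given in \ref{ap:red} of the appendix. The theorem says that $nw_i$ can stand in for the unobserved multiplier $\rho_i$ in any estimating equation that is linear in the outcome. The proof uses only that $\Pr(T>t\mid X,\rho)=e^{-\rho\Lambda(t)}$, so it also applies when the exposure effect is heterogeneous. The last part covers log-normal frailties, for which the rate is $n^{-1/2+\epsilon}$.

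\begin{remark}
With $k=1$, $\hat\theta(\xi)$ is an average over the early failures. This is the rare outcome approximation, and in general its bias is of order $h$. Here $h$ stays fixed, and the bias falls geometrically in $k$. Any choice with $k/\log n\to\infty$ avoids the need to know $c_0$, at an arbitrarily small cost in the rate.
\end{remark}

\subsection{Multiply robust estimation}\label{sec:mr}

Let $\xi(Z,S,C)$ be a function with $|\xi|\le1$, and let $\tilde\mu(Z,S,C)$ be a working model for $\mu$. Both are fixed, or are fitted on an independent sample on which we condition. Define
\begin{equation}\label{eq:ee}
\hat\Psi(\psi)=\sum_{i=1}^nw_i(\xi_i-\bar\xi_n)e^{-\psi A_i},\qquad
\bar\xi_n=\frac{\sum_i\xi_i\tilde\mu_i}{\sum_i\tilde\mu_i},
\end{equation}
where a subscript $i$ denotes evaluation at $X_i$. Let $\hat\psi$ minimise $|\hat\Psi|$ over $[-M,M]$. Since \eqref{eq:ee} does not depend on the scale of $\tilde\mu$, we take $E(\tilde\mu)=1$, and we suppose that $1/M\le\tilde\mu\le M$. Put
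\[
\bar\xi=E(\xi\tilde\mu),\qquad \Psi(\psi)=\theta\{(\xi-\bar\xi)e^{-\psi A}\},\qquad B=E\{\xi(\mu-\tilde\mu)\}.
\]

\begin{assumption}[Relevance]\label{as:rel}
For some $\kappa>0$, $|\Psi(\psi)-\Psi(\psi^\dagger)|\ge\kappa|\psi-\psi^\dagger|$ whenever $|\psi|\le M$.
\end{assumption}

For binary $A$, this is a lower bound on $|\theta\{(\xi-\bar\xi)A\}|$. It asks that the instrument predict the exposure, with individuals weighted by their hazard. For inference we invert a test, following \citet{anderson1949}. With $z_\alpha$ the upper $\alpha/2$ quantile of $N(0,1)$, let
\[
\mathcal I=\Big\{\psi\in[-M,M]:\ \hat\Psi(\psi)^2\le z_\alpha^2\sum_{i=1}^nw_i^2(\xi_i-\bar\xi_n)^2e^{-2\psi A_i}\Big\}.
\]

\begin{theorem}\label{th:est}
Suppose that Assumptions \ref{as:ph}, \ref{as:cens} and \ref{as:tail} hold, and that $k\ge c_0\log n$.
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:rel},
\[
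E|\hat\psi-\psi^\dagger|\lesssim\frac1\kappa\Big(\frac k{\sqrt n}+|B|\Big).
\]
\item[(ii)] Suppose that $k=o(\sqrt n)$, $B=o(k/\sqrt n)$, and $E\{\mu(\xi-\bar\xi)^2\}$ is bounded away from zero. Then $\Pr(\psi^\dagger\in\mathcal I)\to1-\alpha$, whether or not Assumption \ref{as:rel} holds. When it does hold, $\mathcal I$ has diameter $O_P\{k/(\kappa\sqrt n)\}$.
\end{enumerate}
\end{theorem}

A proof is given in \ref{ap:est} of the appendix. The term $B$ involves neither $\Lambda$ nor the shape of the frailty distribution. It is the bias that would arise in a model for means, so the robustness properties known for such models carry over.

To state them, let $\tilde f$ be a working density with the same support as $f$, and let $\phi\in\Omega(\tilde f)$. Let $\tilde\mu$ have the form given in the relevant case of Assumption \ref{as:design}, with components $\tilde d,\tilde b_1,\tilde b_0$ in cases (a) and (b). Consider the following restrictions, the first and last of which also make sense in case (c):
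\begin{itemize}
\item $\mathcal M_1$: $\tilde\mu=\mu$.
\item $\mathcal M_2$: $\tilde d=d$ and $\tilde f(z\mid s,c)=f(z\mid s,c)$.
\item $\mathcal M_3$: $\tilde b_1=b_1$ and $\tilde f(s\mid z,c)=f(s\mid z,c)$.
\item $\mathcal M_4$: $\tilde f=f$.
\end{itemize}
We write $\|\cdot\|$ for the $L_2$ norm under the true law.

\begin{proposition}\label{pr:bias}
In case (a) with $\xi=\phi$, we have $B=0$ under any one of $\mathcal M_1,\dots,\mathcal M_4$. In case (b) with $\xi=\phi/(M\tilde\mu)$, we have $B=0$ under any one of $\mathcal M_1,\mathcal M_2,\mathcal M_3$. In case (c) with $\xi=\phi$, we have $B=0$ under $\mathcal M_1$ or $\mathcal M_4$. In cases (a) and (c),
\[
|B|\le\|1-\tilde f/f\|\,\|\mu-\tilde\mu\|.
\]
\end{proposition}

These are the robustness patterns of \citet{dukes2022} and \citet{vansteelandt2008}. With $k=\lceil c_0\log n\rceil$, they now give the rate $(\log n)/\sqrt n$ for a hazard ratio. The conclusion is of interest even when nothing is unmeasured.

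\begin{corollary}\label{co:cox}
Let $A\in\{0,1\}$, and let $T$ have cumulative hazard $\Lambda(t)\exp\{\psi^\dagger A+g(C)\}$ given $(A,C)$, with $g$ unspecified. Suppose that Assumptions \ref{as:ph}, \ref{as:cens} and \ref{as:tail} hold with $V=e^{g(C)}$. Let $\pi(C)=E(A\mid C)$ and a working propensity score $\tilde\pi(C)$ take values in $[1/M,1-1/M]$. With $\xi=A-\tilde\pi(C)$, any working function $\tilde\mu(C)$ as above, and $k=\lceil c_0\log n\rceil$,
\[
E|\hat\psi-\psi^\dagger|\lesssim\frac{\log n}{\sqrt n}+\|\pi-\tilde\pi\|\,\|\mu-\tilde\mu\|,
\qquad \mu=e^g/E(e^{g}).
\]
\end{corollary}

Both results are proved in \ref{ap:bias} of the appendix. The estimator in Corollary \ref{co:cox} is doubly robust with respect to the covariate effect and the ordinary propensity score. Its error has no term in $\|\mu-\tilde\mu\|^2$. Existing root-$n$ results for this model require $g$ to be estimated at a rate faster than $n^{-1/4}$ \citep{zhong2022}, whereas here $\tilde\mu$ need not be consistent.

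\subsection{Optimality}

The logarithm cannot be removed, even if the exposure is randomised and there is no censoring.

\begin{theorem}\label{th:low}
Fix $\psi_0\ne0$ and a distribution for $(A,Z,S)$ with $A\in\{0,1\}$. There are $M_0$ and $c>0$, depending only on $(\psi_0,h)$, such that for $M\ge M_0$ and all large $n$,
\[
\inf_{\check\psi}\ \sup\ E|\check\psi-\psi^\dagger|\ \ge\ c\,\frac{\log n}{\sqrt n}.
\]
The infimum is over all estimators. The supremum is over the laws that satisfy Assumptions \ref{as:ph}, \ref{as:cens} and \ref{as:tail}, that have $D=\infty$ and $|\psi^\dagger-\psi_0|\le|\psi_0|(\log n)/\sqrt n$, and under which $(A,Z,S)$ has the given distribution and is independent of $(C,V)$. The bound remains true under either of the following further restrictions:
\begin{enumerate}
\item[(i)] there are no covariates;
\item[(ii)] $C$ is uniform on $[0,1]$ and $V$ is a function of $C$.
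\end{enumerate}
\end{theorem}

A proof is given in \ref{ap:low} of the appendix. For cases (a) and (b), take $Z$ and $S$ to be independent fair coins, with $A=ZS$ and $\xi=(-1)^{Z+S}$. For case (c), take $A=Z$ to be a fair coin and $\xi=Z-1/2$. With $\tilde\mu=1$, the laws in Theorem \ref{th:low} then satisfy Assumptions \ref{as:design} and \ref{as:rel}, with $B=0$ and with $\kappa$ depending only on $M$. Together with Theorem \ref{th:est}, this shows that \textit{the minimax rate is $(\log n)/\sqrt n$ in each of the three designs}.

Under restriction (i), every working model is correct, so the loss is caused by the unmeasured frailty alone. Under restriction (ii), nothing is unmeasured and the propensity score is known. Thus no doubly robust estimator in the setting of Corollary \ref{co:cox} can be uniformly root-$n$ consistent, or can improve on our rate.

\section{Discussion}

We have shown that the hazard ratio conditional on an unmeasured confounder can be estimated almost as fast as a contrast of means, and under the same design restrictions. The failure probability need not be small, and neither the baseline hazard nor the frailty needs a parametric model. Theorem \ref{th:red} makes no reference to a design, so it can also be combined with other estimating equations that are linear in the outcome, such as those based on negative control outcomes or proxies.

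The results have limits. The frailty must be constant in time, and the design restriction must hold in the population that is at risk when follow-up starts. We have not treated censoring that depends on covariates through an unknown law. The lower bound concerns the class in Assumption \ref{as:tail}; a smaller logarithmic factor may be attainable for bounded frailties. We have not identified the optimal constant, and the proof gives a conservative value of $c_0$. Finally, the variance of $\hat\theta$ comes mainly from the earliest failures, of which there are of order $n/k^2$, while the later ones serve to cancel bias. Large cohorts are therefore the natural field of application. The choice of $k$ and $h$ in finite samples remains to be studied.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{pr:id}}\label{ap:id}

\begin{proof}
Under Assumption \ref{as:cens}, the observed data determine the joint law of $(X,T)$ on $\{T\le\tau\}$. By Assumption \ref{as:ph},
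\[
E\{\xi\mid T\le t\}=\frac{E[\xi\{1-e^{-\rho\Lambda(t)}\}]}{E\{1-e^{-\rho\Lambda(t)}\}}.
\]
Divide the numerator and denominator by $\Lambda(t)$ and let $\Lambda(t)\downarrow0$. Dominated convergence gives the limit $E(\xi\rho)/E(\rho)=\theta(\xi)$. Next, $\theta(\phi e^{-\psi^\dagger A})=E(\phi V)=E(V)E(\phi\mu)$. This is zero in cases (a) and (c) by the definition of $\Omega(f)$. For binary $A$, the equation reads $e^{-\psi^\dagger}\theta(\phi A)+\theta\{\phi(1-A)\}=0$.
\end{proof}

\subsection{Two lemmas}

We write $\|K\|_1=\int|K|$.

\begin{lemma}\label{le:ker}
For every polynomial $p$ of degree less than $k$, $\int Kp=p(0)$. Moreover,
\[
\sup|K|=\int K^2=\frac{k^2}h,\qquad \int xK(x)^2dx=\frac k2,\qquad \|K\|_1\le k,
\]
$\|K\|_1=o(k)$ as $k\to\infty$, and $K\ge k^2/(2h)$ on $[0,h/(4k^2)]$.
\end{lemma}

\begin{proof}
The polynomials $p_j(x)=P_j(1-2x/h)$ are orthogonal on $[0,h]$, with $\int p_j^2=h/(2j+1)$ and $|p_j|\le p_j(0)=1$. This gives the reproducing property and $\int K^2=K(0)=\sup|K|=k^2/h$. The Christoffel--Darboux formula reads $xK(x)=k\{p_{k-1}(x)-p_k(x)\}/2$. Integrating it against $K$, which reproduces $p_{k-1}$ and is orthogonal to $p_k$, gives $\int xK^2=k/2$.

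The Cauchy--Schwarz inequality gives $\|K\|_1\le k$. Applied separately on $[0,h/k]$ and, with weight $x$, on $[h/k,h]$, it gives $\|K\|_1\le k^{1/2}+(k\log k/2)^{1/2}$. Finally, Markov's inequality for polynomials gives $|K'|\le2k^4/h^2$ on $[0,h]$, which implies the last claim.
\end{proof}

Define
\[
L(z)=E(e^{-z\rho}),\qquad L_\xi(z)=E(\xi\rho e^{-z\rho}),\qquad \eta=-\log L,
\]
and write $L_1$ for $L_\xi$ with $\xi\equiv1$. Then $\eta'=L_1/L>0$ on $[0,\infty)$, and $H=\eta\circ\Lambda$. Given $(X,\rho)$, the law of $T$ is $\rho e^{-\rho\Lambda(t)}d\Lambda(t)$. Hence, with $q_\xi=(L_\xi/L_1)\circ\eta^{-1}$,
\begin{equation}\label{eq:q}
E\{\xi(X)\mid T=t\}=q_\xi\{H(t)\},\qquad q_\xi(0)=\theta(\xi).
\end{equation}
The function $q_\xi$ does not depend on $\Lambda$.

\begin{lemma}\label{le:an}
Under the conditions of Theorem \ref{th:red}, $q_\xi$ is Lipschitz on $[0,2h]$ with constant $\lesssim1$. There is a polynomial of degree less than $k$ whose uniform distance from $q_\xi$ on $[0,h]$ is $\lesssim n^{-1/2}$.
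\end{lemma}

\begin{proof}
By Assumption \ref{as:tail}, $L$ and $L_\xi$ are analytic on the half-plane $\operatorname{Re}z>-1/(2M)$. They and their first derivatives are bounded there by a constant that depends only on $M$. For real $z_0\in[0,M]$, Jensen's inequality under the true law and under the law tilted by $\rho$ gives
\begin{equation}\label{eq:jen}
L(z_0)\ge e^{-M},\qquad \eta'(z_0)\ge L_1(z_0)\ge\exp\{-ME(\rho^2)\}\gtrsim1 .
\end{equation}
So there is $r=r(M)>0$ such that, on the disc $|z-z_0|\le r$, we have $|L|\gtrsim1$, $|L_1|\gtrsim1$ and $|\eta'(z)-\eta'(z_0)|\le\eta'(z_0)/2$.

Compare $\eta$ with its tangent at $z_0$. By Rouch\'e's theorem, every $x$ with $|x-\eta(z_0)|<r\eta'(z_0)/2$ has exactly one preimage under $\eta$ in this disc. The preimage is analytic in $x$, and is real when $x$ is real. Assumption \ref{as:cens} gives $\eta([0,M])\supset[0,2h]$. Thus $q_\xi$ extends analytically to a disc of fixed radius about each point of $[0,2h]$, with $|q_\xi|\lesssim1$ there. Two such extensions agree on a real interval whenever their discs overlap, so they define one analytic function on a fixed neighbourhood of $[0,2h]$. Cauchy's estimate gives the Lipschitz bound.

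Bernstein's theorem states that a function that is analytic and bounded by $b$ inside the ellipse with foci $0,h$ and parameter $\vartheta>1$ is within $2b\vartheta^{-(k-1)}/(\vartheta-1)$ on $[0,h]$ of a polynomial of degree less than $k$ \citep[Theorem 8.2]{trefethen2013}. We can choose $\vartheta$ depending only on $(M,h)$. The claim follows with $c_0=1/(2\log\vartheta)$.

If only the moments of $\rho$ are bounded, \eqref{eq:jen} still holds, and each derivative of $L$ and $L_\xi$ is bounded on $[0,M]$. By the chain rule, each derivative of $q_\xi$ is bounded on $[0,2h]$. Jackson's theorem \citep[Chapter 7]{devore1993} gives an approximation error $O(k^{-m})$ for every $m$. Take $m\ge1/(2\epsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:red}}\label{ap:red}

\begin{proof}
\textit{The estimated clock.} Decrease $\tau$ so that $H(\tau)=2h$. Then $p=\Pr\{\min(T,D)\ge\tau\}\ge e^{-2h}/M$. Under independent censoring, $\hat H(t)-\int_0^t1(R>0)\,dH$ is a martingale \citep[Section IV.1]{andersen1993}. Its variance at $\tau$ is
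\[
\int_0^\tau E\{1(R>0)/R\}\,dH\le\frac{4h}{(n+1)p}.
\]
Let $\Gamma$ be its largest absolute value on $[0,\tau]$. Doob's inequality gives $E(\Gamma^2)\lesssim1/n$. Let $\mathcal E$ be the event that $R(\tau)\ge np/2$ and $\Gamma\le h$. By Chebyshev's inequality, $\Pr(\mathcal E^c)\lesssim1/n$.

On $\mathcal E$ we have $|\hat H-H|\le\Gamma$ on $[0,\tau]$, and so $\hat H(\tau)\ge h$. All failures with $w_i\ne0$ therefore occur by time $\tau$. For the failures up to that time, the intervals $I_i=(\hat H(T_i-),\hat H(T_i)]$ are disjoint and cover $(0,h]$. With $\ell=2/(np)$ and $H_i=H(T_i)\in[0,2h]$, they satisfy
\begin{equation}\label{eq:int}
1/n\le|I_i|\le\ell,\qquad |H_i-x|\le\Gamma+\ell\quad\text{for }x\in I_i .
\end{equation}
Sums below run over these failures.

\textit{Decomposition.} Let $\mathcal G$ be the $\sigma$-field generated by the follow-up times and failure indicators. The weights and the event $\mathcal E$ are $\mathcal G$-measurable. Given $\mathcal G$, the $X_i$ are independent. Since $D$ is independent of $(T,X)$, an individual observed to fail at $t$ has the law of $X$ given $T=t$. By \eqref{eq:q}, the variables $e_i=\xi(X_i)-q_\xi(H_i)$ thus have conditional mean zero. On $\mathcal E$,
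\[
\hat\theta(\xi)-\theta(\xi)=\sum_iw_ie_i+\sum_i\int_{I_i}K(x)\{q_\xi(H_i)-q_\xi(x)\}\,dx+\Big\{\int Kq_\xi-q_\xi(0)\Big\}.
\]
By \eqref{eq:int} and Lemma \ref{le:an}, the second term is $\lesssim\|K\|_1(\Gamma+\ell)$ in absolute value. Subtracting the polynomial of Lemma \ref{le:an} and using the reproducing property shows that the third is $\lesssim(1+\|K\|_1)n^{-1/2}$. As $\|K\|_1\ge\int K=1$, we obtain on $\mathcal E$
\begin{equation}\label{eq:dec}
\Big|\hat\theta(\xi)-\theta(\xi)-\sum_iw_ie_i\Big|\lesssim\|K\|_1(\Gamma+n^{-1/2}).
\end{equation}

\textit{Part (i).} On $\mathcal E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:W}
W^2\equiv\sum_iw_i^2\le\sum_i|I_i|\int_{I_i}K^2\le\ell k^2/h\lesssim k^2/n .
\end{equation}
The conditional variance of $\sum_iw_ie_i$ is at most $W^2$. Together with \eqref{eq:dec} and $\|K\|_1\le k$, this bounds the contribution of $\mathcal E$ to the mean squared error by a multiple of $k^2/n$. Off $\mathcal E$ we still have $|\hat\theta(\xi)|\le\|K\|_1\le k$, so that contribution is also $\lesssim k^2/n$.

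\textit{Part (ii).} We work on $\mathcal E$. For large $n$ we have $\ell\le h/(8k^2)$. The intervals $I_i$ contained in $(0,h/(4k^2)]$ then have total length at least $h/(8k^2)$. For each of them, Lemma \ref{le:ker} and \eqref{eq:int} give $w_i^2\ge|I_i|k^4/(4h^2n)$. Hence $W^2\ge k^2/(32hn)$. Since $\max_i|w_i|\le\ell k^2/h$, it follows that
\begin{equation}\label{eq:neg}
\max_i|w_i|/W\lesssim k/\sqrt n\to0 .
\end{equation}
Arguing as in \eqref{eq:W}, and using $\int xK^2=k/2$,
\begin{equation}\label{eq:conc}
\frac{\sum_iw_i^2H_i}{W^2}\le\frac{\ell}{W^2}\Big\{\frac k2+(\Gamma+\ell)\frac{k^2}h\Big\}\lesssim\frac1k+\Gamma+\ell=o_P(1).
\end{equation}

Put $\sigma^2=\theta(\xi^2)-\theta(\xi)^2$. The conditional variance of $e_i$ is $(q_{\xi^2}-q_\xi^2)(H_i)$. This is a Lipschitz function of $H_i$ that equals $\sigma^2$ at zero. By \eqref{eq:conc}, the conditional variance of $\sum_iw_ie_i$ is $W^2\{\sigma^2+o_P(1)\}$. As $|e_i|\le2$, \eqref{eq:neg} and the Berry--Esseen inequality, applied given $\mathcal G$, show that $\sum_iw_ie_i/(W\sigma)$ converges in distribution to $N(0,1)$. The right side of \eqref{eq:dec} is $o_P(W)$, because $\|K\|_1=o(k)$.

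Finally, $W^{-2}\sum_iw_i^2\{\xi(X_i)-\theta(\xi)\}^2$ has conditional mean $\sigma^2+o_P(1)$ by Lemma \ref{le:an} and \eqref{eq:conc}. Its conditional variance is $o(1)$ by \eqref{eq:neg}. Since $\hat\theta(\xi)-\theta(\xi)=o_P(1)$, we conclude that
\begin{equation}\label{eq:s}
\hat s^2(\xi)=W^2\{\sigma^2+o_P(1)\},
\end{equation}
and (ii) follows. Assumption \ref{as:tail} was used only through Lemma \ref{le:an}, which also covers the final statement of the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{th:est}}\label{ap:est}

\begin{proof}
We have $\Psi(\psi^\dagger)=E\{(\xi-\bar\xi)V\}=E(V)B$, with $e^{-M}\le E(V)\le e^M$. Expanding the exponential gives
\[
\hat\Psi(\psi)-\Psi(\psi)=\sum_{j\ge0}\frac{(-\psi)^j}{j!}(\hat\theta-\theta)\{(\xi-\bar\xi)A^j\}-(\bar\xi_n-\bar\xi)\,\hat\theta(e^{-\psi A}).
\]
Here $|(\xi-\bar\xi)A^j|\le2$, $E|\bar\xi_n-\bar\xi|\lesssim n^{-1/2}$ and $|\hat\theta(e^{-\psi A})|\le e^M\|K\|_1$. By Theorem \ref{th:red}(i), $\Delta_n=\sup_{|\psi|\le M}|\hat\Psi(\psi)-\Psi(\psi)|$ satisfies $E(\Delta_n)\lesssim k/\sqrt n$. Since $|\hat\Psi(\hat\psi)|\le|\hat\Psi(\psi^\dagger)|$, Assumption \ref{as:rel} gives
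\[
\kappa|\hat\psi-\psi^\dagger|\le|\Psi(\hat\psi)|+|\Psi(\psi^\dagger)|\le2\Delta_n+2|\Psi(\psi^\dagger)|.
\]
This proves (i).

For (ii), put $\xi^\dagger=(\xi-\bar\xi)e^{-\psi^\dagger A}$, which is bounded by $2e^M$. Then $\theta(\xi^\dagger)=E(V)B=o(k/\sqrt n)$, and
\[
\theta(\xi^{\dagger2})=E\{Ve^{-\psi^\dagger A}(\xi-\bar\xi)^2\}\ge e^{-2M}E\{\mu(\xi-\bar\xi)^2\}.
\]
So Theorem \ref{th:red}(ii) applies to $\xi^\dagger$ after rescaling. Next,
\[
\hat\Psi(\psi^\dagger)=\hat\theta(\xi^\dagger)+O_P(\|K\|_1/\sqrt n)=\hat\theta(\xi^\dagger)-\theta(\xi^\dagger)+o_P(W).
\]
Both $\bar\xi_n-\bar\xi$ and $\hat\theta(\xi^\dagger)$ are $o_P(1)$. Hence the sum in the definition of $\mathcal I$, evaluated at $\psi^\dagger$, equals $\hat s^2(\xi^\dagger)+o_P(W^2)$. With \eqref{eq:s}, this proves the coverage statement. Every $\psi\in\mathcal I$ has $|\Psi(\psi)|\le\Delta_n+2e^Mz_\alpha W$, and Assumption \ref{as:rel} then gives the bound on the diameter.
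\end{proof}

\subsection{Proofs of Proposition \ref{pr:bias} and Corollary \ref{co:cox}}\label{ap:bias}

\begin{proof}[Proof of Proposition \ref{pr:bias}]
We have $B=E(\phi r)$, where $r=\mu-\tilde\mu$ in cases (a) and (c), and $r=(\mu/\tilde\mu-1)/M$ in case (b). Under $\mathcal M_1$, $r=0$. Under $\mathcal M_2$, $r$ is a function of $(S,C)$ and $E(\phi\mid S,C)=0$. Under $\mathcal M_3$, $r$ is a function of $(Z,C)$ and $E(\phi\mid Z,C)=0$.

In case (a), $r$ is always the sum of a function of $(Z,C)$ and a function of $(S,C)$. In case (c) it is a function of $C$. In both cases $\phi r$ has mean zero under $\tilde f$, so $B=E\{\phi r(1-\tilde f/f)\}$. This vanishes under $\mathcal M_4$, and the Cauchy--Schwarz inequality gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cox}]
Here $B=E\{(\pi-\tilde\pi)(\mu-\tilde\mu)\}$. If $|B|>1/(2M^2)$, the claim is trivial because $|\hat\psi-\psi^\dagger|\le2M$. Otherwise it suffices to verify Assumption \ref{as:rel} with $\kappa\gtrsim1$. Let a star denote moments under the law tilted by $\mu$. Then
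\[
\Psi(\psi)-\Psi(\psi^\dagger)=(e^{\psi^\dagger-\psi}-1)E(V)\{\operatorname{cov}_*(\xi,A)+B\,E_*(A)\}.
\]
Since $E_*(A)=E_*(\pi)\in[1/M,1-1/M]$, we have $\operatorname{var}_*(A)\ge1/(2M)$. Therefore
\[
\operatorname{cov}_*(\xi,A)=\operatorname{var}_*(A)\{1-E_*(\tilde\pi\mid A=1)+E_*(\tilde\pi\mid A=0)\}\ge1/M^2 .
\]
The last factor in the first display is thus at least $1/(2M^2)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}\label{ap:low}

\begin{proof}
In this proof, constants in $\lesssim$ are absolute. Let $m=\lfloor(\log n)/6\rfloor$ and $\delta=c_1m/\sqrt n$, where $c_1\in(0,1)$ is a small constant. We first treat restriction (i). We compare two laws, under each of which $V$ is independent of $(A,Z,S)$. The normalisation $E(\rho)=1$ is postponed to Step 4.

\textit{Step 1: the two laws.} Under $Q_0$, let $V$ be standard exponential, $\Lambda(t)=t^{1+\delta}$ and $\psi^\dagger=(1+\delta)\psi_0$. Under $Q_1$, let $V$ have a density $\nu$ to be constructed, $\Lambda(t)=t$ and $\psi^\dagger=\psi_0$. Under both laws, $Y=Te^{\psi_0A}$ is independent of $(A,Z,S)$. Its survival function is
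\[
\frac1{1+y^{1+\delta}}\quad\text{under }Q_0,\qquad \int_0^\infty e^{-yv}\nu(v)\,dv\quad\text{under }Q_1 .
\]
It suffices to make these two distributions close.

Let $p_\delta(y)=(1+\delta)y^\delta/(1+y^{1+\delta})^2$ be the first density. Its derivative in $\delta$ at zero is
\[
\dot p(y)=p_0(y)\Big(1+\frac{1-y}{1+y}\log y\Big).
\]
For $0\le\delta\le1$ we have $p_\delta\le8p_0$ and $|\partial_\delta^2p_\delta|\lesssim p_0(1+\log^2y)$. Hence
\begin{equation}\label{eq:tay}
\int(p_\delta-p_0-\delta\dot p)^2/p_0\lesssim\delta^4 .
\end{equation}
Change variables to $u=y/(y+2)\in(0,1)$. The density $p_0$ becomes $2/(1+u)^2\in[1/2,2]$, and $\dot p$ becomes
\[
G(u)=\frac2{(1+u)^2}\Big(1+\frac{1-3u}{1+u}\log\frac{2u}{1-u}\Big),\qquad\int_0^1G=0 .
\]

\textit{Step 2: polynomial approximation.} Let $\Pi$ be the projection of $G$ in $L_2[0,1]$ onto the polynomials of degree at most $m$. Then $\int_0^1\Pi=0$. We claim that
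\begin{equation}\label{eq:app}
\int_0^1(G-\Pi)^2\lesssim m^{-2}.
\end{equation}
Subtracting the singularities at the endpoints, we can write $G=a_0\log u+a_1\log(1-u)+G_1$, where $G_1$ is absolutely continuous and $G_1'\in L_2[0,1]$. For $j\ge1$, $\int_0^1P_j(1-2u)\log u\,du=-1/\{j(j+1)\}$. The squared projection error of either logarithm is therefore
\[
\sum_{j>m}\frac{2j+1}{j^2(j+1)^2}=\frac1{(m+1)^2}.
\]
Let $g_j$ be the coefficients of $G_1$ in the orthonormal Legendre basis. Legendre's equation and Bessel's inequality give $\sum_jj(j+1)g_j^2\le\int u(1-u)G_1'^2$. So the squared projection error of $G_1$ is also $\lesssim m^{-2}$, which proves \eqref{eq:app}.

The polynomial $\int_u^1\Pi$ has degree at most $m+1$ and vanishes at both $0$ and $1$. Write
\[
\int_u^1\Pi=(1-u)\sum_{j=1}^m\beta_ju^j .
\]
The absolute values of the monomial coefficients of $P_j(1-2u)$ sum to $P_j(3)\le6^j$. The orthonormal Legendre coefficients of $\Pi$ are bounded by the $L_2$ norm of $G$. Each $\beta_j$ is a partial sum of the monomial coefficients of $\int_u^1\Pi$. It follows that $\sum_j|\beta_j|\lesssim m^{3/2}6^m\lesssim8^m$.

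\textit{Step 3: the frailty density.} The Laguerre polynomials $\mathcal L_j$ satisfy $|\mathcal L_j(x)|\le e^{x/2}$ for $x\ge0$ \citep[equation 7.21.3]{szego1975}, and
\[
\int_0^\infty e^{-yv}\,2e^{-2v}\mathcal L_j(2v)\,dv=\frac{2y^j}{(y+2)^{j+1}}=(1-u)u^j .
\]
Define
\[
\nu(v)=e^{-v}+2\delta e^{-2v}\sum_{j=1}^m\beta_j\mathcal L_j(2v).
\]
Taking $y=0$ shows that $\nu$ integrates to one. Since $(\log8)/6<1/2$, we have $\delta8^m\to0$. Thus, for large $n$,
\begin{equation}\label{eq:nu}
\tfrac12e^{-v}\le\nu(v)\le\tfrac32e^{-v}.
\end{equation}
Under $Q_1$, the survival function of $Y$ is $(1+y)^{-1}+\delta\int_u^1\Pi$. Its density in the variable $u$ is $2/(1+u)^2+\delta\Pi(u)$, and by \eqref{eq:nu} this is at least half of $2/(1+u)^2$. From \eqref{eq:tay} and \eqref{eq:app}, the $\chi^2$ divergence of $Q_0$ from $Q_1$ for one observation is
\[
\lesssim\delta^4+\delta^2/m^2=c_1^2/n+o(1/n).
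\]
For small enough $c_1$ and large $n$, the total variation distance between the laws of the two samples is therefore at most $1/4$.

\textit{Step 4: the assumptions.} Under both laws, the density of $V$ satisfies \eqref{eq:nu} and $|\psi^\dagger|\le2|\psi_0|$. So $E(\rho)$ is bounded above and below, and normalising it rescales $V$ and $\Lambda$ by bounded factors. Assumption \ref{as:tail} then holds for large $M$. Before rescaling,
\[
\Pr(T>t)\le\frac{3/2}{1+e^{-2|\psi_0|}\Lambda(t)}.
\]
Thus $H$ reaches $2h$ at a bounded value of $\Lambda$, and Assumption \ref{as:cens} also holds for large $M$.

The two values of $\psi^\dagger$ differ by $|\psi_0|\delta$. For any estimator, the sum of the two risks is at least this difference times one minus the total variation distance. This proves the theorem under restriction (i), and hence without restrictions.

\textit{Step 5: restriction (ii).} We use a random partition argument, as in \citet{robins1997}. Let $F$ be the distribution function of $V$ under either law. For an integer $N$ and $\omega\in[0,1)^N$, put
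\[
V=F^{-1}\{(NC+\omega_{\lceil NC\rceil})\bmod1\}.
\]
For every $\omega$, $V$ is a function of $C$ with distribution function $F$, so Step 4 applies. Now draw $\omega$ uniformly. With probability at least $1-n^2/N$, the $C_i$ lie in distinct intervals of the partition into $N$ equal parts. Given any such values of the $C_i$, the $V_i$ are i.i.d.\ with law $F$.

The mixture over $\omega$ is therefore within $n^2/N$, in total variation, of the earlier sample law supplemented by independent uniform covariates. For $N\ge8n^2$, the two mixtures are within $1/2$ of each other. The value of $\psi^\dagger$ is constant within each mixture, so the argument of Step 4 completes the proof.
\end{proof}

\end{document}
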